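# A four-sentence proof of Tsokanos's theorem on dense forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsokanos proved that the convergence of a certain series yields an explicit dense forest with prescribed visibility. We give a complete four-sentence proof of a stronger statement, which has no monotonicity hypotheses and applies to arbitrary curves. For curves and geometrically decreasing scales, we show that the series condition is also necessary. We also replace Tsokanos's construction of a Peres-type forest by a shorter one. It improves the visibility from $\varepsilon^{-2-o(1)}$ to $O(\varepsilon^{-1}\log^2(2/\varepsilon))$ and answers a question of his.

## 1. Introduction

Fix $d\ge2$. A set $F\subset\mathbb R^d$ has *finite density* if $\#(F\cap[-T,T]^d)=O(T^d)$ as $T\to\infty$. It is a *dense forest with visibility $W$* if, in addition, for every $\varepsilon\in(0,1)$, every segment of length $W(\varepsilon)$ passes within Euclidean distance $\varepsilon$ of a point of $F$. Here $W$ is nonincreasing and tends to infinity as $\varepsilon\to0$.

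Necessarily $W(\varepsilon)\gg\varepsilon^{-(d-1)}$. In the plane, whether this bound can be attained is equivalent to Danzer's problem; see the survey [1].

The main theorem of Tsokanos [7] is the following.

**Theorem A (Tsokanos).** *Let $V:(0,1)\to\mathbb R^+$ be decreasing, with $V(\varepsilon)\to\infty$ as $\varepsilon\to0$. Let $(e_j)_{j\ge1}$ be a sequence in $(0,1)$ decreasing to $0$ such that*
$$\sum_{j\ge1}\frac{e_j^{-(d-1)}}{V(e_j)}<\infty,$$
*and put $e_0=1$. Then there is a deterministic construction of a dense forest in $\mathbb R^d$ with visibility $W(\varepsilon)=V(e_i)$, where $e_i\le\varepsilon<e_{i-1}$.*

### Previous work

Theorem A gives explicit forests with visibility
$$O\big(\varepsilon^{-(d-1)}\log(1/\varepsilon)\,(\log\log(1/\varepsilon))^{1+\eta}\big)\qquad(\varepsilon\to0)\tag{1}$$
for every $\eta>0$. This improved the visibility bounds of the probabilistic constructions of Alon [3] and of Adiceam, Solomon and Weiss [2].

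Kashkan [6] later obtained $O(\varepsilon^{-(d-1)}\log(1/\varepsilon))$ by adding points to a Poisson process. His result does not imply Theorem A. It is not deterministic, and along sparse sequences of scales Theorem A gives more. For example, along $e_j=2^{-2^j}$ it replaces the logarithm by $(\log\log(1/e_j))^2$. The only earlier proof of Theorem A that I know is the original one.

### What is new

1. **A simpler proof of Theorem A (Section 2).** The forest consists of full grids, with no points deleted. One product inequality, valid at every scale and radius, bounds its density. The proof has no case distinction, boundary term or rescaling, and it applies to arbitrary positive sequences and to curves.
2. **A converse (Section 3).** For curves and geometrically decreasing scales, the series condition is necessary.
3. **A shorter and stronger Peres-type construction (Section 4).** This replaces the longest proof in [7].

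The original proof of Theorem A is already short. I keep its geometric idea, which is to plant trees densely on widely spaced walls. The gain in item 1 comes from a choice of grids that removes the auxiliary steps, as detailed after the proof. Sections 3 and 4 are not needed for Theorem A.

## 2. The proof

A *curve* is a continuous path $[0,1]\to\mathbb R^d$. The *odd multiples* of $a$ are $\pm a,\pm3a,\pm5a,\dots$.

**Theorem 1.** *Let $(e_j)$ and $(V_j)$ be any sequences of positive numbers with*
$$S:=\sum_{j\ge1}\frac1{V_j\,e_j^{d-1}}<\infty .$$
*Put $c=1/(2\sqrt d)$. Let $F$ be the set of points of $\mathbb R^d$ for which, for some $j$, one coordinate is an odd multiple of $cV_j$ and the other $d-1$ are odd multiples of $ce_j$. Then:*

*(a) $\#(F\cap[-T,T]^d)\le d\,(2/c)^d\,S\,T^d$ for every $T>0$.*

*(b) For every $j$, every curve whose endpoints are at least $V_j$ apart passes within $e_j$ of a point of $F$.*

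**Proof.** For $a>0$, the interval $[-T,T]$ contains $2\lfloor T/a\rfloor$ nonzero multiples of $a$, hence at most $2T/a$ odd ones. Multiplying over the coordinates, and summing over $j$ and the $d$ choices of the distinguished coordinate, gives
$$\#(F\cap[-T,T]^d)\le\sum_{j\ge1} d\cdot\frac{2T}{cV_j}\Big(\frac{2T}{ce_j}\Big)^{d-1}=d\,(2/c)^d\,S\,T^d .$$

Along a curve as in (b), some coordinate changes by at least $V_j/\sqrt d=2cV_j$, so at some point of the curve that coordinate is an odd multiple of $cV_j$. Rounding each other coordinate of this point to a nearest odd multiple of $ce_j$ gives a point of $F$ at distance at most $\sqrt{d-1}\,ce_j<e_j$. ∎

**Theorem A is the case $V_j=V(e_j)$.** The explicit set $F$ has finite density by (a). If $e_i\le\varepsilon<e_{i-1}$, then by (b) every segment of length $W(\varepsilon)=V_i$ passes within $e_i\le\varepsilon$ of a point of $F$.

### Two consequences

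Taking $e_j=2^{-j}$ and $V_j=2^{j(d-1)}j\log^{1+\eta}(j+1)$ gives (1).

Now take $e_j=2^{-j}$ and $V_j=2^{j(d-1)}$, so that every term of $S$ equals $1$. Part (b) still holds, since its proof does not use convergence. Only the $O(\log T)$ indices with $cV_j\le T$ contribute points to $[-T,T]^d$. We obtain a set with visibility $O(\varepsilon^{-(d-1)})$ and growth $O(T^d\log T)$, which is the "optical forest" result of [7].

### Comparison with the original proof

Tsokanos uses coordinate permutations of the sets
$$V_j(\mathbb Z\setminus\{0\})\times\Big(\frac{e_j}{\sqrt d}\,\mathbb Z\Big)^{d-1}.$$
Written out in full, his argument involves the following further steps. Each is routine, and none is needed above.

- **The deleted wall.** The wall through the origin must be removed to keep the union locally finite. A segment may cross exactly that wall, so it must be made long enough to cross two. Our grids are complete, and any crossing will do.
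- **Boundary terms.** His set has $2\lfloor T/V_j\rfloor\,(2\lfloor\sqrt d\,T/e_j\rfloor+1)^{d-1}$ points in $[-T,T]^d$. To absorb the terms $+1$ uniformly in $j$, one separates $T<V_j$ from $T\ge V_j$ and uses $e_j=O(V_j)$. The resulting bound is stated in [7] as "an elementary estimate". Our one-dimensional count has no additive term.
- **The cutoff.** His summation is truncated at the index $i(T)$ with $V_{i(T)}\le T<V_{i(T)+1}$, which uses the monotonicity and divergence of $V$. We sum over all $j$ at once.
- **Rescaling.** His construction gives visibility $2\sqrt d\,V(e_i)$, so it must be rescaled to give the stated $W$.

Unions of grids at many scales go back to Bambah and Woods [4]. As I recall their construction, so does the device of avoiding zero coordinates. Odd multiples also occur, in the wall coordinate only, in the explicit example for (1) in [7].

## 3. The series condition is exact for curves

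Tsokanos asks whether his condition is necessary [7, Section 4, Question 1]. For segments and the fixed sequence $e_j=2^{-j}$, it is not: Kashkan's forest allows $V_j=Cj\,2^{j(d-1)}$, for which $S=\infty$. For curves, it is.

**Theorem 2.** *Let $(e_j)$ and $(V_j)$ be positive sequences with $e_{j+1}\le e_j/2$ and $V_j\ge e_j$ for all $j$. A set of finite density with property (b) exists if and only if $S<\infty$.*

**Proof.** Sufficiency is Theorem 1. Conversely, let $F$ have finite density and satisfy (b).

Choose successively $X_1\subset X_2\subset\dots\subset F$, with $X_j$ maximal among the subsets of $F$ whose points are at least $e_j$ apart. Every point of $F$ is then within $e_j$ of a point of $X_j$. For $j\ge4$ put $Y_j=X_j\setminus X_{j-3}$.

*We claim that every segment $L$ of length $13V_j$ passes within $8e_j$ of a point of $Y_j$.*

The points of $X_{j-3}$ are at least $8e_j$ apart, so the closed balls of radius $3e_j$ about them are disjoint. If an end of $L$ lies inside one of these balls, cut it back to the boundary of that ball. This removes total length at most $12e_j\le12V_j$. Then replace each of the finitely many remaining chords of these balls by an arc on the boundary sphere, which is possible because $d\ge2$.

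The resulting curve has endpoints at least $V_j$ apart, stays within $6e_j$ of $L$, and stays at distance at least $3e_j$ from $X_{j-3}$. By (b), it passes within $2e_j$ of a point of $X_j$. That point must lie in $Y_j$, which proves the claim.

Apply the claim to the central segment of a box with sides $30V_j,17e_j,\dots,17e_j$. It shows that the interior of every such box meets $Y_j$. Tiling space by these boxes gives
$$\liminf_{T\to\infty}\frac{\#(Y_j\cap[-T,T]^d)}{(2T)^d}\ge\frac1{30\cdot17^{d-1}\,V_je_j^{d-1}}.$$
Each point of $F$ belongs to at most three of the sets $Y_j$. Hence, for every $J\ge4$,
$$\sum_{j=4}^J\frac1{V_je_j^{d-1}}\le 90\cdot17^{d-1}\limsup_{T\to\infty}\frac{\#(F\cap[-T,T]^d)}{(2T)^d}.$$
The right side is finite and independent of $J$. ∎

So at such scales, any improvement of the series criterion must use the straightness of segments.

## 4. A shorter and stronger Peres-type construction

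Write $\|x\|$ for the distance from $x$ to the nearest integer. A real sequence $(a_n)_{n\ge1}$ is *$N$-super uniformly dispersed* if, for all $\varepsilon\in(0,1]$, all real $\xi,x$ and all integers $m\ge0$, there is an integer $n$ with
$$m<n\le m+N(\varepsilon),\qquad \|a_n-n\xi-x\|\le\varepsilon .\tag{2}$$
This is the definition in [7], after translating $x$ by $m\xi$. The associated *Peres-type forest* is the union of
$$P=\{(\pm n,\ a_n+l):n\ge1,\ l\in\mathbb Z\}$$
and its rotation through a right angle about the origin. It has finite density.

Peres's example [5] has visibility $O(\varepsilon^{-3})$, as shown in [2]. Tsokanos constructs a sequence with $N(\varepsilon)=O\big(\varepsilon^{-2}2^{O(\sqrt{\log(1/\varepsilon)})}\big)$. He reports the probabilistic bound $O\big(\varepsilon^{-1}2^{O(\sqrt{\log(1/\varepsilon)})}\big)$ and asks for a deterministic sequence with $N(\varepsilon)=O(\varepsilon^{-2})$ [7, Section 4, Question 2]. The next theorem answers this question and improves both bounds.

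**Theorem 3.** *Write each positive integer uniquely as*
$$n=2^{i-1}+2^ik+4^it,\qquad i\ge1,\quad0\le k<2^i,\quad t\ge0,$$
*with $i,k,t$ integers, and put $a_n=t/2^k$. This sequence is $N$-super uniformly dispersed with*
$$N(\varepsilon)=32\,Q(\log_2Q)^2,\qquad Q=\lceil5/\varepsilon\rceil .$$
*Its Peres-type forest has visibility $2\sqrt2\,(N(\varepsilon)+1)=O(\varepsilon^{-1}\log^2(2/\varepsilon))$.*

Interleaving linear sequences is Peres's idea, developed in [2]. Separating scales by the power of $2$ dividing the index follows [7]. The new ingredient is the use of the slopes $2^{-k}$: whatever $\xi$ is, one of the first $O(\log Q)$ of them works.

**Proof.** The representation comes from writing $n=2^{i-1}(2u+1)$ and then $u=k+2^it$.

Fix $\varepsilon,\xi,x,m$. Let $i$ be least with $2^i\ge2\log_2Q$, so that $2Q\cdot4^i\le N(\varepsilon)$. By Dirichlet's approximation theorem, there are coprime integers $p,q$ with
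$$1\le q\le Q,\qquad \Big|-4^i\xi-\frac pq\Big|\le\frac1{qQ}.$$
Choose the integer $k$ with $2/(qQ)\le2^{-k}<4/(qQ)$. Since $Q\ge5$, we have $1<2^k<Q^2$, so $0\le k<2^i$. Moreover,
$$2^{-k}-4^i\xi=\frac pq+\delta,\qquad\text{where}\quad\frac1{qQ}\le\delta\le\frac5{qQ}.$$

The indices with this $i$ and $k$ are the positive integers in one residue class modulo $4^i$. Let $n_0$ be the first of them exceeding $m$, so that $n_0\le m+4^i$. Write
$$x-(a_{n_0}-n_0\xi)=\frac rq+y,\qquad r\in\mathbb Z,\quad 0\le y<\frac1q.$$
One of the $q$ integers $s$ in $[y/\delta,\ y/\delta+q)$ satisfies $sp\equiv r\pmod q$. Since $0\le s<Q+q\le2Q$, the index $n=n_0+4^is$ lies in $(m,\ m+N(\varepsilon)]$. For this index,
$$a_n-n\xi-x=\frac{sp-r}q+(s\delta-y).$$
The first term is an integer, and $0\le s\delta-y<q\delta\le5/Q\le\varepsilon$. This proves (2).

Finally, consider a segment of length $2\sqrt2\,(N(\varepsilon)+1)$ whose slope has absolute value at most $1$. Its horizontal projection has length at least $2N(\varepsilon)+2$. Since $P$ is symmetric about the vertical axis, we may assume that this projection contains $(m,\ m+N(\varepsilon)]$ for some integer $m\ge0$. Apply (2), with $\xi$ and $x$ the slope and intercept of the line containing the segment. This gives a point of $P$ within $\varepsilon$ of the segment. The rotated copy of $P$ handles the remaining directions. ∎
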